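\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[shortlabels]{enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\la}{\lambda}
\newcommand{\bl}{\bar\lambda}
\newcommand{\hl}{\hat\lambda}
\newcommand{\li}{\lambda_{\rm in}}
\newcommand{\vi}{v_{\rm in}}
\newcommand{\rf}{{\rm f}}
\newcommand{\rr}{{\rm r}}
\newcommand{\rb}{{\rm b}}
\newcommand{\ba}{\mathbf a}

\begin{document}

\title{Sharp invasion times for road-field models with two different roads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the road-field model of Berestycki, Roquejoffre, and Rossi on a cone bounded by two roads with arbitrary diffusivities and exchange rates. We give an explicit formula, accurate up to a bounded error, for the time at which the front reaches a distant point in a given direction. It covers every direction when both diffusivities exceed twice that of the field, and every interior direction in general.

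The formula exhibits a resonance between the roads. The resonance adds a flat side to the Wulff shape, across which the front advances with no logarithmic delay. It can occur when only the diffusivities differ, which answers a question of Henderson and Lam. When the exchange rates differ, it can make the invasion faster in every direction than either road can on its own.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model and main questions}

The road-field model \cite{BRR13} describes a species that reproduces in a planar field and travels, without reproducing, on a road along its boundary. We consider it on the cone
\[
\Omega=\{re_\theta: r>0,\ 0<\theta<\alpha\},\qquad e_\theta=(\cos\theta,\sin\theta),\qquad 0<\alpha\le\pi,
\]
whose sides $\Gamma_1=\{\theta=0\}$ and $\Gamma_2=\{\theta=\alpha\}$ are roads. The angles from the two roads are $\theta_1=\theta$ and $\theta_2=\alpha-\theta$, and the coordinates of road $j$ are $(x,y)=r(\cos\theta_j,\sin\theta_j)$. The system is
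\begin{equation}\label{e.sys}
\begin{cases}
V_t-\Delta V=V(1-V)&\text{in }\Omega,\\
\partial_tU_j-D_j\partial_x^2U_j=\mu_j(V-U_j)&\text{on }\Gamma_j,\\
-\partial_yV=\nu_j(U_j-V)&\text{on }\Gamma_j,
\end{cases}
\end{equation}
with arbitrary $D_j,\mu_j,\nu_j>0$. This is the conical model of Henderson and Lam \cite{HL}, with their $2a$ called $\alpha$, their $\kappa\nu$ called $\nu_j$, and $U_j$ normalized so that the invaded state is $1$.

By a \emph{solution} we mean a triple $(V,U_1,U_2)$ with values in $[0,1]$ and $V\not\equiv0$ that solves \eqref{e.sys} classically for $t>0$ away from the vertex, and that outside some ball $B_{R_0}$ is continuous up to $t=0$ with zero initial values. Nothing is imposed at the vertex, so our results do not depend on the junction condition chosen there.

On a half-plane, the road accelerates the invasion exactly when $D>2$, and the asymptotic shape is known \cite{BRR13,BRR16}. For two identical roads, Ducasse \cite{Duc} showed that the speed along them does not depend on the angle. Henderson and Lam \cite[Theorem 1.6]{HL} then showed that the Wulff shape is the union of the two one-road shapes. For $D_1>D_2>2$, equal exchange rates, and $\alpha<\pi/2$, they proved that the fast road keeps its speed and that the slow road can be accelerated \cite[Section 6.2]{HL}. They left open the shape itself, the case $\alpha\ge\pi/2$, and whether optimal paths ever use both roads. All these results locate the front up to $o(t)$.

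Our goal is to treat two arbitrary roads and to reduce the error from $o(t)$ to $O(1)$. In brief:
\begin{itemize}
\item The invasion time is the smallest of four explicit times. Two come from paths that use at most one road, and two from paths that use both.
\item Paths of the second kind occur only at special frequencies. They produce flat fronts that, apart from one borderline case, have no logarithmic delay.
\item The three questions above are answered. Moreover, the fast road need not keep its speed once the exchange rates differ.
\end{itemize}

\subsection{Statement of main results}

Throughout, $\{i,j\}=\{1,2\}$.

\subsubsection{Paths that use one road}
For a \emph{frequency} $\la>1$, let $k=\sqrt{\la-1}$. The plane wave $e^{\la t-k(x\cos\psi+y\sin\psi)}$ solves the linearized field equation. With its road component determined by the exchange condition, it is a supersolution on road $j$ if and only if
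\begin{equation}\label{e.disp}
\la-D_jk^2\cos^2\psi+\frac{\mu_jk\sin\psi}{\nu_j+k\sin\psi}\ge0 .
\end{equation}
The left side is increasing in $\psi\in[0,\pi/2]$. Let $\beta_j(\la)$ be the smallest $\psi\in[0,\pi/2)$ satisfying \eqref{e.disp}, and set $(q_j,p_j)=k(\cos\beta_j,\sin\beta_j)$. If $\beta_j(\la)>0$, the wave with $\psi=\beta_j$ is an exact solution, the \emph{surface wave} of road $j$. For an angle $\vt\ge0$, define
\[
d_j(\la,\vt)=k\cos\big((\beta_j(\la)-\vt)_+\big),\qquad \phi_j(\la,\vt)=\frac{d_j(\la,\vt)}\la .
\]
The function $\phi_j(\cdot,\vt)$ has a unique maximum point $\la_j(\vt)$. Its maximum is $1/c_j(\vt)$, where $c_j(\vt)\ge2$ is the half-plane speed at angle $\vt$ from the road. We set
\begin{equation}\label{e.Tj}
T_j(r,\vt)=\frac r{c_j(\vt)}+\frac{\gamma_j(\vt)}{\la_j(\vt)}\log r,\qquad
\gamma_j(\vt)=\begin{cases}3/2&\text{if }\vt=0,\\ 1/2&\text{if }0<\vt<\beta_j(2),\\ 1&\text{if }0<\vt=\beta_j(2),\\ 2&\text{if }\vt>\beta_j(2).\end{cases}
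\end{equation}

\subsubsection{Paths that use both roads}
If $\beta_i>\alpha$, the surface wave of road $i$ hits road $j$ at the angle $\beta_i-\alpha$. Its reflection is the surface wave of road $j$ precisely when
\begin{equation}\label{e.res}
\beta_i(\bl)=\beta_j(\bl)+\alpha\qquad\text{and}\qquad\beta_j(\bl)>0 .
\end{equation}
We call such a $\bl$ a \emph{resonance from $i$ to $j$}. We say that it \emph{reaches} the angle $\vt$ from $\Gamma_j$ if $\bl<2$ and
\begin{equation}\label{e.reach}
\la_i(\alpha+\vt)\le\bl\le\la_j(\vt).
\end{equation}
At most one resonance from $i$ to $j$ reaches $\vt$. If there is none, let $T_{ij}(r,\vt)=+\infty$. Otherwise, let
\begin{equation}\label{e.Tij}
T_{ij}(r,\vt)=r\,\phi_j(\bl,\vt)+\frac{\bar\gamma}{\bl}\log r,\qquad
\bar\gamma=\begin{cases}1/2&\text{if }\vt=0\text{ and }\la_i(\alpha)<\bl=\la_j(0),\\0&\text{otherwise.}\end{cases}
\end{equation}
The corresponding path runs along road $i$, crosses the field, runs along road $j$, and leaves it at the angle $\beta_j(\bl)$. Finally, define
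\[
T(r,\theta)=\min\big\{T_1(r,\theta_1),\ T_2(r,\theta_2),\ T_{21}(r,\theta_1),\ T_{12}(r,\theta_2)\big\}.
\]
For large $r$ this has the form $r/c(\theta)+b(\theta)\log r$, with $c(\theta)\ge2$.

\begin{theorem}\label{t.main}
Let $(V,U_1,U_2)$ be a solution of \eqref{e.sys} and let $\theta\in[0,\alpha]$. If $\theta\in\{0,\alpha\}$, assume that $c(\theta)>2$. For every $\eps>0$ there is $C$ such that, for all $r\ge C$,
\[
V(t,re_\theta)\le\eps\quad\text{if }t\le T(r,\theta)-C,\qquad\text{and}\qquad V(t,re_\theta)\ge1-\eps\quad\text{if }t\ge T(r,\theta)+C .
\]
The same holds for $U_j$ when $\theta_j=0$.
\end{theorem}

Thus the level sets in direction $\theta$ lie at $c(\theta)\,(t-b(\theta)\log t)+O(1)$, and the Wulff shape is $\{re_\theta:r\le c(\theta)\}$. Identical roads have no resonance, so for them the theorem sharpens the spreading statement of \cite[Theorem 1.6]{HL}.

The assumption $c(\theta)>2$ holds automatically on a road with $D_j>2$. It excludes only the direction along a road with $D_j\le2$ when $\alpha\ge\beta_i(2)$, and we do not determine the delay in that direction. The constant $C$ may depend on $\theta$, and we do not prove that the bounded error converges.

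\subsubsection{Two consequences}
The first concerns the setting of \cite[Section 6.2]{HL}.

\begin{corollary}\label{c.HL}
Suppose that $D_1>D_2>2$, $\mu_1=\mu_2=\mu$, and $\nu_1=\nu_2=\nu$. The following hold for large $r$.
\begin{enumerate}[(i)]
\item For every $\alpha$, the fast road is unaffected: $T(r,0)=T_1(r,0)$.
\item If $\alpha\ge\beta_1(2)$, and in particular if $\alpha\ge\pi/2$, the slow road is unaffected: $T(r,\alpha)=T_2(r,0)$.
\item If $\mu$ is large, there is an open interval of angles $\alpha$ for which $T=T_{12}$ near the slow road. There the front is flat, $b(\theta)=0$, and $c(\theta)>\max\{c_1(\theta_1),c_2(\theta_2)\}$.
\end{enumerate}
\end{corollary}

In case (iii), the Wulff shape is strictly larger than the union of the one-road shapes, and the paths that reach its flat side use both roads.

\begin{corollary}\label{c.triangle}
For every $D>2$ there are two roads with $D_1=D_2=D$ such that, for all small $\alpha$, the Wulff shape is a triangle and, for every $\theta\in[0,\alpha]$,
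\[
b(\theta)=0\qquad\text{and}\qquad c(\theta)>\max\{c_1(0),c_2(0)\}.
\]
\end{corollary}

\subsection{Related work}
The coefficients $3/2$ and $2$ in \eqref{e.Tj} are those of Bramson \cite{Bra} on the line and of G\"artner \cite{Gar} in the plane. The coefficient $1/2$ is familiar for fronts pulled from far ahead; see \cite{FZ,LW}. Direction-dependent delays caused by a semipermeable interface are studied in \cite{Wang}.

Our resonance is a geometric form of the anomalous spreading found for reducible systems on the line by Weinberger, Lewis, and Li \cite{WLL}, Biggins \cite{Big}, and Holzer \cite{Hol}. Belloum and Mallein \cite{BM} proved that it carries no logarithmic correction for two-type branching Brownian motion; see \cite{MR} for the transitional regimes. In \eqref{e.sys} the coupling goes both ways, and it is the opening of the cone that separates the two types.

Our barriers follow the approach of \cite{HNRR,NRR}, in which one conjugates by an exponential and corrects self-similar solutions of the heat equation. The supersolutions in Lemma \ref{l.crude} are in the spirit of the almost radial ones of \cite{Duc}.

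\subsection{Organization}
Section \ref{s.formula} analyzes the formula for $T$ and proves the corollaries. Section \ref{s.waves} develops a calculus that turns barriers for the heat equation into barriers for \eqref{e.sys}. The two halves of Theorem \ref{t.main} are proved in Sections \ref{s.upper} and \ref{s.lower}. Three technical proofs are postponed to Section \ref{s.tech}.

\subsection{Notation}
Points of the plane are denoted by $z$. We write $f\lesssim g$ if $f\le Cg$ with $C$ independent of time, position, and the large parameters $r$, $t_*$, $L$. We write $f\asymp g$ if $f\lesssim g\lesssim f$. The letters $\delta,\eta,\kappa,c_0$ denote small positive constants and $B,C,K$ large ones. Inequalities between vectors are componentwise. We set
\[
\rho_t(m)=\frac{\sqrt{t+1}}{t+1+m^2}.
\]
We use the comparison principle for the cooperative system \eqref{e.sys} on subdomains that avoid the vertex; see \cite{BRR13,Duc}. As usual, the differential inequalities for a component of a subsolution are needed only where that component is positive.

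\section{Consequences of the formula for the invasion time}\label{s.formula}

\begin{lemma}\label{l.one}
Fix a road and omit its index.
\begin{enumerate}[(i)]
\item $\beta(\la)>0$ if and only if $(D-1)k^2>1$. In that range $\beta$ is smooth and $\beta',p',q'>0$.
\item $d(\cdot,\vt)$ is $C^1$, increasing, and strictly concave. We have $\partial_\la\phi>0$ for $\la<\la(\vt)$ and $\partial_\la\phi<0$ for $\la>\la(\vt)$.
\item If $\vt\ge\beta(2)$, then $\la(\vt)=c(\vt)=2$. If $\vt<\beta(2)$, then $\la(\vt)<2<c(\vt)$ and $\beta(\la(\vt))>\vt$. On $[0,\beta(2)]$, $\la(\cdot)$ is continuous and strictly increasing, and $c(\cdot)$ is strictly decreasing.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\la=1+q^2+p^2$, equality in \eqref{e.disp} reads
\begin{equation}\label{e.qp}
(D-1)q^2=1+p^2+\frac{\mu p}{\nu+p}.
\end{equation}
Hence $q$ and $p/q$ increase with $p$, which gives (i). It also shows that $\beta$ is locally Lipschitz across the threshold, so $d$ is $C^1$.

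For $D>1$, the inverse of $q(\cdot)$ is the road Hamiltonian of \cite{HL}, which is strictly convex \cite[Lemma 2.1]{HL}. For $D\le1$ we have $q=k$. So $q$ is strictly concave. For $\vt\le\pi/2$,
\[
d(\la,\vt)=\min_{s\ge0}\big(sq(\la)+k|e_\vt-se_0|\big),
\]
and $d=k$ for larger $\vt$. Thus $d$ is increasing and strictly concave, and $\la\partial_\la d-d$ is strictly decreasing. Assertions (ii) and (iii) now follow from
\begin{equation}\label{e.logder}
\partial_\la\log\phi(\la,\vt)=\frac{2-\la}{2\la(\la-1)}-\beta'(\la)\tan\big((\beta(\la)-\vt)_+\big). \qedhere
\end{equation}
\end{proof}

To a resonance $\bl$ from $i$ to $j$ we attach two velocities along $\Gamma_j$, those of the incident and of the excited wave:
\[
\vi=\frac1{\partial_\la d_i(\bl,\alpha)},\qquad v=\frac1{q_j'(\bl)} .
\]

\begin{lemma}\label{l.res}
At a resonance from $i$ to $j$, we have $\phi_i(\bl,\alpha+\vt)=\phi_j(\bl,\vt)$ for all $\vt$. At most one such resonance reaches $\vt$. If $\bl$ does, then $\vt<\beta_j(\bl)$, and $\vi>v$ unless both inequalities in \eqref{e.reach} are equalities.
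\end{lemma}

\begin{proof}
The identity is immediate from \eqref{e.res}. On the interval \eqref{e.reach} its left side decreases and its right side increases, which gives uniqueness. Since $\la_i(\alpha+\vt)\le\bl<2$, Lemma \ref{l.one} gives $\beta_i(\bl)>\alpha+\vt$, that is, $\beta_j(\bl)>\vt$. If one inequality is strict, then $\partial_\la\phi_i(\bl,\alpha+\vt)<\partial_\la\phi_j(\bl,\vt)$. By \eqref{e.logder} this is equivalent to $\beta_i'(\bl)>\beta_j'(\bl)$. Applying \eqref{e.logder} again with $\vt=0$ gives $\vi>v$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.HL}]
Here $\beta_1\ge\beta_2$, so there is no resonance from $2$ to $1$.

(i) We have $c_2(\alpha)<c_2(0)\le c_1(0)$. If a resonance reaches the angle $\alpha$ from $\Gamma_2$, then $\la_1(0)<\bl\le\la_2(\alpha)$, so
\[
\phi_2(\bl,\alpha)>\phi_2(\la_1(0),\alpha)\ge\phi_1(\la_1(0),0)=1/c_1(0).
\]

(ii) There is no resonance below $2$, and $c_1(\alpha)=2<c_2(0)$.

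(iii) By \eqref{e.qp}, as $\mu\to\infty$,
\[
\mu\beta_j\to\nu\big((D_j-1)k-1/k\big)\qquad\text{in $C^1$ on }\{\la\le2:(D_2-1)k^2\ge1\}.
\]
So, for large $\mu$, we have $\beta_1'>\beta_2'$ near $\la_2(0)$. Take $\bl$ slightly below $\la_2(0)$ and let $\alpha=\beta_1(\bl)-\beta_2(\bl)$. These angles fill an interval. By \eqref{e.logder}, $\partial_\la\phi_1(\bl,\alpha)<0$. Hence both inequalities in \eqref{e.reach} are strict for $\vt=0$, and so for small $\vt$. Then $\phi_2(\bl,\vt)=\phi_1(\bl,\alpha+\vt)$ is smaller than both $1/c_2(\vt)$ and $1/c_1(\alpha-\vt)$ for small $\vt$. The front is the line $q_2(\bl)x+p_2(\bl)y=\bl t$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.triangle}]
Fix $q$ with $1/(D-1)<q^2<1$ and a small $p>0$. Put $m=(D-1)q^2-1-p^2>0$ and $\la_0=1+q^2+p^2<2$. For any $\nu$, the road with $\mu=m(\nu+p)/p$ has the surface wave $(q,p)$ at frequency $\la_0$. Differentiating \eqref{e.qp} gives
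\[
\frac1{q'(\la_0)}=2q\Big(1+\frac{2(D-1)p}{2p+m\nu/(p(\nu+p))}\Big).
\]
Take $\nu_2=1$. For small $p$, the right side is then close to $2q$, and so is less than $\la_0/q$. As $\nu\to0$ it tends to $2Dq>\la_0/q$, and we take $\nu_1$ small. Then
\[
\la_1(0)<\la_0<\la_2(0),\qquad\beta_1(\la_0)=\beta_2(\la_0),\qquad\beta_1'(\la_0)>\beta_2'(\la_0).
\]
For small $\alpha$ there is therefore a resonance $\bl$ from $1$ to $2$ near $\la_0$, with $\la_1(2\alpha)<\bl<\la_2(0)$. It reaches every $\vt\in[0,\alpha]$, and no resonance from $2$ to $1$ reaches any such angle. As $\alpha\to0$, the speeds $1/\phi_2(\bl,\vt)$ tend to $\la_0/q>\max_jc_j(0)$. Hence $T=T_{12}$ in all directions.
\end{proof}

\section{Waves and the conjugated system}\label{s.waves}

\subsection{Road waves}
Fix a road and a frequency with $\beta(\la)>0$, and omit the index. Let $\xi=(q,p)$ and $Z=qx+py-\la t$. The \emph{conjugate} of $(V,U)$ by this \emph{road wave} is the pair $w=(w_\rf,w_\rr)$ defined by
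\[
V=e^{-Z}w_\rf,\qquad U=(1+p/\nu)e^{-Z}w_\rr .
\]
Put $\nu'=\nu+p$ and $\mu'=\mu\nu/\nu'$. The system becomes $\cL w=(-e^{-Z}w_\rf^2,0,0)$, where $\cL=(\cL_\rf,\cL_\rr,\cL_\rb)$ is given by
\begin{align*}
\cL_\rf w&=(\partial_t+2\xi\cdot\nabla-\Delta)w_\rf&&\text{for }y>0,\\
\cL_\rr w&=(\partial_t+2Dq\partial_x-D\partial_x^2)w_\rr+\mu'(w_\rr-w_\rf)&&\text{for }y=0,\\
\cL_\rb w&=-\partial_yw_\rf+\nu'(w_\rf-w_\rr)&&\text{for }y=0.
\end{align*}
A function $f(t,x,y)$ is identified with the pair $(f,f|_{y=0})$. When a pair is used to describe a region, we mean its first component.

An \emph{affine pair} $N$ has $N_\rf=\tau t+\sigma x+\zeta y+\text{const}$ and $N_\rr=N_\rf|_{y=0}+\omega$. Then
\[
\cL N=(\tau+2q\sigma+2p\zeta,\ \tau+2Dq\sigma+\mu'\omega,\ -\zeta-\nu'\omega).
\]
Given $\tau$ and $\sigma$, the choice of $\zeta$ and $\omega$ lets us prescribe any constant triple $\cL N$ subject to the single condition
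\begin{equation}\label{e.fred}
\frac1{2p}\cL_\rf N+\frac{\nu'}{\mu'}\cL_\rr N+\cL_\rb N=\Big(\frac1{2p}+\frac{\nu'}{\mu'}\Big)(\tau+v\sigma),
\end{equation}
where $v$ is a weighted mean of $2q$ and $2Dq$. Differentiating the surface wave in $\la$ shows that $v=1/q'(\la)$ and that
\[
M=\big(x-vt+vp'y,\ x-vt-vp'/\nu'\big)\qquad\text{satisfies}\qquad\cL M=0 .
\]
Since $2qq'+2pp'=1$, we have $vp'=(v-2q)/(2p)$ and
\begin{equation}\label{e.Z}
Z=qM+(qv-\la)\Big(t-\frac y{2p}\Big)+(\la-2)\frac y{2p}.
\end{equation}
The number $qv-\la$ has the sign of $\la-\la_j(0)$.

The \emph{characteristics} move along the road with velocity $v$, or in the field with velocity $2\xi$. Along them $M$ is constant, while $Z$ changes at the rates $qv-\la$ and $\la-2$, respectively. At a point with $\theta_j<\beta_j(\la)$,
\begin{equation}\label{e.M}
Z=\la(r\phi_j-t),\qquad M=v\big(r\la\,\partial_\la\phi_j+r\phi_j-t\big),\qquad\text{where }\phi_j=\phi_j(\la,\theta_j).
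\end{equation}

Let $S,N$ be affine pairs, with $S$ independent of $x$. For a smooth function $h(s,m)$, define the pair $h(S,N)$ componentwise. Taylor's formula gives the chain rule
\begin{equation}\label{e.chain}
\cL h(S,N)=h_s\,\cL S+h_m\,\cL N-\ba(N)\,h_{mm}+O\big(|h_{ss}|+|h_{sm}|+|h_{mmm}|\big),
\end{equation}
where $\ba(N)=(\sigma^2+\zeta^2,\ D\sigma^2+\mu'\omega^2/2,\ \nu'\omega^2/2)$. The error term is a supremum over a neighborhood of fixed size. All three entries of $\ba:=\ba(M)$ are positive.

We use two clocks. The first is $S=(t,t-1/(2\mu'))$, for which $\cL S>0$. The second is an affine pair $\Sigma$, independent of $x$, with $\cL\Sigma=\ba$. By \eqref{e.fred} it exists and has a positive coefficient of $t$. Thus $\Sigma\asymp t$ when $t$ is large and $y/t$ is small.

\subsection{Field waves}
A \emph{field wave} is $e^{-Z}$ with $Z=\xi\cdot z-\la t$ and $|\xi|=k$. For it we use Cartesian coordinates $(x,y)$ with $x$ along $\xi$, and we keep only $w_\rf=e^ZV$ and $\cL_\rf$. We set $q=k$, $v=2k$, $M=x-vt$, $S=\Sigma=t$, and $\ba=1$.

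A wave is \emph{critical} if it is a road wave with $\la=\la_j(0)$ or a field wave with $\la=2$. In both cases $qv=\la$ and $Z\le qM$, with equality on $y=0$.

For either type of wave, we often use the following observation:
\begin{equation}\label{e.damp}
\text{if $\cL\Phi\le0$ and $e^{-Z}\Phi_\rf\le g(t)$, then $\Phi\exp\Big(-\int_{t_0}^tg\Big)$ is a subsolution of the nonlinear system.}
\end{equation}

\subsection{Two lemmas}
The proofs of the next two lemmas are in Section \ref{s.tech}. The first provides corrected versions of the heat kernel and of its derivative.

\begin{lemma}\label{l.profile}
Let $l\in\{0,1\}$, $\gamma=(l+1)/2$, and $g(s,m)=s^{-\gamma-1/8}(1+m^2/s)^{-2}$. There are smooth functions $h_l^\pm(s,m)$ with the following properties for large $s$. When $l=1$, they hold for $m\ge-Ks^{1/4}$, with $K$ any fixed constant.
\begin{enumerate}[(i)]
\item $\pm(\partial_s-\partial_m^2)h_l^\pm\gtrsim g/s$, and the error in \eqref{e.chain} is $O(s^{-11/8}g)$. Hence $\pm\cL h_l^\pm(\Sigma,M)\gtrsim g(\Sigma,M)/\Sigma$.
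\item $g\lesssim h_l^+\lesssim s^{1/8}g$ and $h_l^-\lesssim s^{-\gamma}$.
\item $h_l^-<0$ if $|m|\ge s^{2/3}$, and $h_1^-<0$ if $m\le Ks^{1/4}$.
\item $h_l^-\gtrsim s^{-\gamma}$ when $m/\sqrt s$ lies in a fixed compact subset of $\R$ (for $l=0$) or of $(0,\infty)$ (for $l=1$).
\end{enumerate}
\end{lemma}

\begin{lemma}\label{l.persist}
For all $\eps,R>0$ there is $C$ with the following property. If $|z|\ge C$ and $V(t,z)\ge\eps$ or $U_j(t,z)\ge\eps$, then $V,U_1,U_2\ge1-\eps$ on $[t+C,\infty)\times B_R(z)$, wherever they are defined.
\end{lemma}

By Lemma \ref{l.persist}, Theorem \ref{t.main} reduces to two statements for large $r$:
\begin{enumerate}
\item[(U)] $V(t,re_\theta)\le1/2$ at some time $t\ge T(r,\theta)-C$;
\item[(L)] $V(t,z)\gtrsim1$ at some point with $|t-T(r,\theta)|+|z-re_\theta|\le C$.
\end{enumerate}

\section{The upper bound}\label{s.upper}

\subsection{Exponential bounds}

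\begin{lemma}\label{l.crude}
For all $\la>1$ and $\eps>0$, we have $V,U_1,U_2\lesssim\exp\big(\la t-(\min_jd_j(\la,\theta_j)-\eps)r\big)$.
\end{lemma}

\begin{proof}
The two numbers $\max\{\beta_j,\beta_i-\alpha\}$ differ by at most $\alpha$. Choose $\psi_j<\pi/2$ slightly larger than them, with $|\psi_1-\psi_2|<\alpha$, and let
\[
E_j=\exp\big(\la t-kr\cos((\psi_j-\theta_j)_+)\big).
\]
This function is $C^{1,1}$ away from the vertex. It is a plane wave for $\theta_j<\psi_j$ and is radial elsewhere, so $(\partial_t-\Delta-1)E_j\ge0$.

On $\Gamma_j$, take as road component $E_j$ times a constant slightly below $1+k\sin\psi_j/\nu_j$. Since $\psi_j>\beta_j$, both inequalities on $\Gamma_j$ hold with a margin $\gtrsim E_j$. Since $(\psi_i-\alpha)_+<\psi_j$, both $E_i$ and $\nabla E_i$ are exponentially smaller than $E_j$ there. Thus $E_1+E_2$ gives a supersolution outside a large ball, and a multiple of it exceeds $1$ inside that ball. Finally, $k\cos((\psi_j-\theta_j)_+)$ is close to $\min\{d_j(\la,\theta_j),d_i(\la,\alpha+\theta_j)\}$, and $d_i(\la,\alpha+\theta_j)\ge d_i(\la,\theta_i)$.
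\end{proof}

We say that road $j$ is \emph{free at $\la$} if $\beta_j(\la)>0$ and, in some sector $\theta_j\le\delta$,
\begin{equation}\label{e.free}
V,U_j\lesssim e^{\la't-(q_j(\la')-\eps)x}\qquad\text{for each $\la'$ near $\la$ and each }\eps>0 .
\end{equation}
By Lemma \ref{l.crude},
\begin{equation}\label{e.freecrit}
\text{road $j$ is free at $\la$ whenever }\beta_j(\la)>(\beta_i(\la)-\alpha)_+ .
\end{equation}

\subsection{Polynomial factors}

\begin{lemma}\label{l.start+}
\begin{enumerate}[(i)]
\item If road $j$ is free at $\la$, the conjugate by its road wave satisfies $w\lesssim\rho_t(x-vt)$ on $\Gamma_j$. If moreover $\la=\la_j(0)$, then $w\lesssim t^{-1}$ for $-t^{1/4}\le M\le t^{3/4}$, $y\le t^{3/4}$, and large $t$.
\item Let $0<\theta<\alpha$, with $\theta_j>\beta_j(2)$ for both $j$. The conjugate by the critical field wave in the direction $e_\theta$ satisfies $w\lesssim t^{-3/2}$ for $-t^{1/4}\le M\le t^{3/4}$, $|y|\le t^{3/4}$, and large $t$.
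\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix $\delta\in(0,v/4)$. We have
\[
(\la'-\la)t-(q(\la')-q)x=-(\la'-\la)(x-vt)/v+O\big((\la'-\la)^2x\big).
\]
Using \eqref{e.free} with $\la'=\la$, and with $\la'=\la\pm\eta$ for $\eta$ small, we find $c_0>0$ such that, in the sector,
\begin{equation}\label{e.LD}
w\lesssim e^{py+\eps x},\qquad\text{and}\qquad w\lesssim e^{py-c_0(t+x)}\quad\text{if }|x-vt|\ge\delta t/2 .
\end{equation}
For $\kappa$ small, consider
\[
Q=\{t\ge t_0,\ |M|\le\delta t,\ y\le4\kappa t\},\qquad\Phi=h_0^+(\Sigma,M)+e^{3p(y-\kappa t)/2}.
\]
The exponential has $\cL_\rf\ge0$ if $\kappa\le p/2$. Its other two entries are exponentially small in $t$, so they are absorbed by the margin in Lemma \ref{l.profile}, which is $\gtrsim t^{-5}$ in $Q$. Thus $\cL\Phi\ge0$.

On $|M|=\delta t$, $w$ is exponentially small by \eqref{e.LD}, while $\Phi\gtrsim t^{-4}$. On $y=4\kappa t$, we have $w\lesssim e^{4p\kappa t+\eps x}\le\Phi$ for small $\eps$. The initial section is compact. Hence $w\lesssim\Phi$ in $Q$. Together with \eqref{e.LD} on the rest of $\Gamma_j$, this gives the first claim.

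For the second claim, use $h_1^+$ in place of $h_0^+$ on $Q\cap\{M\ge-t^{1/4}\}$. On the new boundary, $V,U_j\le1$ gives $w\lesssim e^Z\le e^{-qt^{1/4}}$, which is smaller than any power of $t$.

(ii) By Lemma \ref{l.crude}, $V\lesssim e^{\la't-(k(\la')-\eps)r}$ in a sector around $e_\theta$, for $\la'$ near $2$. As above, $w$ is exponentially small on the sides $M=\delta t$ and $|y|=\delta t$ of the region $\{-t^{1/4}\le M\le\delta t,\ |y|\le\delta t\}$. On the remaining side, $w\le e^{-t^{1/4}}$. Compare $w$ with a multiple of $h_1^+(t,M)h_0^+(t,y)$.
\end{proof}

\subsection{From a road to the field}
In the coordinates of road $j$, let $V^j$ solve $V^j_t-\Delta V^j=V^j(1-V^j)$ in the half-plane $y>0$. Its initial datum is the indicator of $B_{R_0}$, and its boundary values are $V$ on $\Gamma_j$ and $0$ on the opposite ray. Then $0\le V^j\le1$. Since the nonlinearity is subadditive,
\[
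V\le V^1+V^2\qquad\text{in }\Omega .
\]

\begin{lemma}\label{l.field}
Let $(q,p)=k(\cos\psi,\sin\psi)$ and $v\in\R$.
\begin{enumerate}[(i)]
\item If $0\le\psi\le\pi/2$ and $V\lesssim e^{\la t-qx}$ on $\Gamma_j$, then $V^j\lesssim e^{\la t-kr\cos((\psi-\theta_j)_+)}\le e^{\la t-qr}$.
\item If $0<\psi<\pi$ and $V\lesssim e^{\la t-qx}\rho_t(x-vt)$ on $\Gamma_j$, then
\[
V^j\lesssim e^{\la t-qx-py}\,\rho_t\Big(x-vt+\frac{v-2q}{2p}\,y\Big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), compare with the plane waves at all angles in $[\psi,\pi]$.

For (ii), the function $e^{qx+py-\la t}V^j$ is a subsolution of the heat equation with drift $2(q,p)$. The initial datum contributes at most $C(t+1)^{-1}\exp(-|z-2(q,p)t|^2/C(t+1))$, which obeys the claimed bound. To bound the boundary contribution, let $X,Y$ be independent Brownian motions with variance $2s$ at time $s$. Let $\tau$ be the first zero of $y-2ps+Y_s$. The contribution is at most a constant times
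\[
\mathbb E\big[\rho_{t-\tau}(x-2q\tau+X_\tau-v(t-\tau));\ \tau\le t\big]\lesssim\mathbb E\big[\rho_t(x-vt+(v-2q)\tau);\ \tau\le t\big].
\]
Here we bounded the Gaussian density by a Cauchy density of width $\sqrt\tau$ and used that Cauchy widths add under convolution. Now $\tau=(y+Y_\tau)/(2p)$ and $\mathbb E\,Y_{\tau\wedge t}^2\le2t$. The claim follows from $\rho_t(m+m')\lesssim\rho_t(m)(1+m'^2/(t+1))$.
\end{proof}

In particular, Lemmas \ref{l.start+} and \ref{l.field} show that
\begin{equation}\label{e.Vj}
V^j\lesssim e^{-Z}\rho_t(M)\qquad\text{if road $j$ is free at }\la,
\end{equation}
where $Z$ and $M$ are those of its road wave.

\subsection{From one road to the other}
In this subsection $\alpha<\pi/2$. We study the response of road $j$ to $V^i$ through the pair
\[
W=(V-V^i,\ U_j)\le1 .
\]
Its first component vanishes on $\Gamma_i$ and is a subsolution of the linearized field equation where it is positive. On $\Gamma_j$, $W$ satisfies the two linear equations up to errors $\lesssim G$, where
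\[
G=(V^i+|\nabla V^i|)\big|_{\Gamma_j}.
\]
Outside a large ball, interior estimates bound $G$ by the supremum of $V^i$ over a unit parabolic cylinder. Hence $G\lesssim1$, and $G$ inherits the bounds for $V^i$ used below. All supersolutions in this subsection, before conjugation, are bounded below by a positive constant on that ball. So the vertex plays no role.

\begin{lemma}\label{l.cross}
\begin{enumerate}[(i)]
\item If $G\lesssim(t+1)^{-\gamma}e^{\la t-qx}$ with $\gamma\ge0$ and $0<q<q_j(\la)$, then $W\lesssim(t+1)^{-\gamma}e^{\la t-qx}$.
\item Let $\bl$ be a resonance from $i$ to $j$, and conjugate $W$ by the wave of road $j$ at frequency $\bl$. Then $e^ZG\lesssim\rho_t(x-\vi t)$. The conjugate is $\lesssim\sqrt{t+1}$, and it is $\lesssim1$ if $\vi\ne v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The angle $\arccos(q/k)$ exceeds $\beta_j$. Take $p$ slightly below $\sqrt{k^2-q^2}$. Then $e^{\la t-qx-py}$, with a suitable road component, satisfies all three inequalities strictly. This remains true after multiplication by $(t+t_0)^{-\gamma}$ with $t_0$ large.

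(ii) By \eqref{e.freecrit}, road $i$ is free at $\bl$. On $\Gamma_j$ the two road waves have the same $Z$, and by \eqref{e.M} the pair $M$ of road $i$ is a multiple of $x-\vi t$ there. So \eqref{e.Vj} gives the bound on $G$. Put $s=S+t_0$ with $t_0$ large. Since $\cL\sqrt s\gtrsim(t+1)^{-1/2}$, the conjugate is $\lesssim\sqrt{t+1}$.

If $\vi\ne v$, then \eqref{e.fred} provides an affine pair $N$ with $\cL N>0$ and $N_\rf=\pm(x-\vi t)$ on $y=0$. Let
\[
h(s,m)=2+\arctan(m/\sqrt s)-Bs^{-1/2},\qquad\text{so that}\qquad h_m=\frac{\sqrt s}{s+m^2}.
\]
Considering $|m|\le2\eta s$ and $|m|>2\eta s$ separately, we obtain
\[
h_s\ge-\eta h_m+\Big(\frac B2-\frac1{4\eta}\Big)s^{-3/2}.
\]
Moreover, $|h_{mm}|+|h_{sm}|+|h_{mmm}|\lesssim s^{-1/2}h_m$ and $|h_{ss}|\lesssim s^{-2}$. Choose $\eta$ small, then $B$ large, then $t_0$ large. By \eqref{e.chain}, $\cL h(s,N)\gtrsim h_m$, which on the road is $\gtrsim\rho_t(x-\vi t)$. As $h\asymp1$, the claim follows.
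\end{proof}

\subsection{The last stage for a critical wave}
The next lemma gains a factor $t^{-1/2}$ from the bound $V\le1$.

\begin{lemma}\label{l.end}
Fix a critical wave. Let $t_*$ be large, $L=\sqrt{t_*}$, and $A=t_*^{-\gamma}$ with $0\le\gamma\le2$. Put $m=M-q^{-1}\log A$. Suppose that, on $\{t_*/2\le t\le t_*,\ 0\le m\le L,\ |y|\le L\}$, a pair $w$ satisfies
\[
w\lesssim\min\{e^Z,AL\},\qquad\cL_\rf w\le0\ \text{ where }w_\rf>0,\qquad\cL_\rr w,\ \cL_\rb w\lesssim A(e^{-\eta m}+L^{-1}).
\]
Then $e^{-Z}w\lesssim(1+m)e^{-qm}$ for $t=t_*$, $y=0$, and $0\le m\le L$.
\end{lemma}

\begin{proof}
We may decrease $\eta$. Let $n=m+2L(t_*-t)/t_*$, so that $\cL n=O(1/L)$. Consider
\[
\Phi=A\Big(C_1-e^{-\eta m}+L\big(1-e^{-Bn/L}\big)+\delta\,\frac{y^2}L\Big).
\]
By \eqref{e.chain}, $\cL(-e^{-\eta m})\gtrsim e^{-\eta m}$ for small $\eta$. For large $B$, the third term contributes $\gtrsim1/L$ to each entry. Also $\cL y^2\ge(-2,0,0)$. So, for small $\delta$, we have $\cL\Phi\gtrsim A(e^{-\eta m}+L^{-1})$.

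For $C_1$ large, $\Phi\ge A$ everywhere. On $m=0$ we have $w\lesssim e^Z\le A$. On the rest of the parabolic boundary, $\Phi\gtrsim AL$. Hence $w\lesssim\Phi$. At $t=t_*$ and $y=0$, we have $\Phi\lesssim A(1+m)$ and $e^Z=Ae^{qm}$.
\end{proof}

Taking $m$ to be a large constant, we see that $e^{-Z}w$ is small at the distance $r$ at a time
\begin{equation}\label{e.tstar}
t_*=\frac rv+\frac\gamma\la\log r-O(1).
\end{equation}

\subsection{Proof of (U) when $c(\theta)=2$}
Here $0<\theta<\alpha$ and $\theta_j\ge\beta_j(2)$ for both $j$. Conjugate by the critical field wave in the direction $e_\theta$. If both inequalities are strict, Lemmas \ref{l.start+}(ii) and \ref{l.end} give \eqref{e.tstar} with $\gamma=2$, as required.

Otherwise we need $\gamma=1$. By Lemma \ref{l.end}, it suffices to show that $V^j\lesssim t^{-1/2}e^{2t-e_\theta\cdot z}$ for both $j$. Note that $\beta_i(2)<\alpha$. If $\theta_j=\beta_j(2)$, then road $j$ is free at $2$ and \eqref{e.Vj} applies. If $\theta_j>\beta_j(2)$, then $\cos\theta_j<q_j(2)$. Lemma \ref{l.crude} with $\la=2\pm\eta$ then gives $V\lesssim e^{2t-x\cos\theta_j-c_0(t+x)}$ on $\Gamma_j$, and Lemma \ref{l.field}(ii) applies with $\psi=\theta_j$.

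\subsection{Proof of (U) when $c(\theta)>2$}
Fix $j$ with $\vt:=\theta_j<\alpha$. If $\vt=0$, we prove (U) directly; in this case $V=V^j$ on the ray. For an interior direction, we show that $V^j(T-C,re_\theta)\le1/4$ for large $C$, and we use this for both $j$. We call $V^j$ \emph{negligible} if $V^j\lesssim(t+1)e^{\la(t-r/c')}$ on the ray for some $\la$ and some $c'<c(\theta)$. That is more than enough. Put
\[
\Lambda=\la_j(\vt),\qquad\li=\la_i(\alpha).
\]

\smallskip\noindent{\bf Case one: road $j$ is free at $\Lambda$.}
If $\vt=0$, Lemmas \ref{l.start+}(i) and \ref{l.end} give \eqref{e.tstar} with $\gamma=3/2$, which is the time $T_j\ge T$. If $0<\vt<\beta_j(2)$, then \eqref{e.Vj} gives $V^j\lesssim t^{-1/2}e^{\Lambda(t-r/c_j(\vt))}$, which again corresponds to $T_j$. If $\vt\ge\beta_j(2)$, then $V^j\lesssim e^{2t-r}$ by Lemma \ref{l.field}(i), so $V^j$ is negligible.

\smallskip
By \eqref{e.freecrit}, we may now assume that $\beta_j(\Lambda)\le(\beta_i(\Lambda)-\alpha)_+$. If $\beta_i(\Lambda)\le\alpha$, then $\beta_j(\Lambda)=0$ and hence $\Lambda=2$. Lemmas \ref{l.crude} and \ref{l.field}(i) give $V^j\lesssim e^{2t-(1-\eps)r}$, so $V^j$ is negligible. It remains to treat
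\[
\beta_i(\Lambda)\ge\beta_j(\Lambda)+\alpha,\qquad\beta_i(\Lambda)>\alpha .
\]
Then $\alpha<\beta_i(2)<\pi/2$, $\li<2$, and $\beta_i(\li)>\alpha$. Moreover,
\begin{equation}\label{e.hidden}
c(\theta)\ge c_i(\alpha-\vt)>c_i(\alpha)\qquad\text{if }\vt>0 .
\end{equation}

\smallskip\noindent{\bf Case two: $\li\le\Lambda$ and $\beta_i(\li)>\beta_j(\li)+\alpha$.}
Road $i$ is free at $\li$, and $d_i(\li,\alpha)<q_j(\li)$. By \eqref{e.Vj} and Lemma \ref{l.cross}(i),
\[
V\lesssim(t+1)^{-1/2}e^{\li(t-x/c_i(\alpha))}\qquad\text{on }\Gamma_j .
\]
For $\vt=0$ this corresponds to the time $T_i(r,\alpha)$. For $\vt>0$, Lemma \ref{l.field}(i) and \eqref{e.hidden} show that $V^j$ is negligible.

\smallskip\noindent{\bf Case three: $\li\le\Lambda$ and $\beta_i(\li)\le\beta_j(\li)+\alpha$.}
By continuity there is a resonance $\bl\in[\li,\Lambda]$ from $i$ to $j$. Lemmas \ref{l.cross}(ii) and \ref{l.field}(i) give
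\begin{equation}\label{e.resbound}
V^j\lesssim\sqrt{t+1}\;e^{\bl(t-r\phi_j(\bl,\vt))},\qquad\text{without the factor $\sqrt{t+1}$ if }\vi\ne v .
\end{equation}

Suppose first that $\vt>0$. If $\bl=2$, then $\phi_j(\bl,\vt)=1/2$ and $V^j$ is negligible. If $\bl\le\la_i(\alpha+\vt)$, then
\[
\phi_j(\bl,\vt)=\phi_i(\bl,\alpha+\vt)\ge\phi_i(\li,\alpha+\vt)\ge1/c_i(\alpha),
\]
and $V^j$ is negligible by \eqref{e.hidden}. Otherwise $\bl$ reaches $\vt$ and $\vi>v$, so \eqref{e.resbound} corresponds to $T_{ij}$.

Now let $\vt=0$, so that $\bl$ reaches $\vt$. If $\bl<\Lambda$, then $\vi>v$ and \eqref{e.resbound} again suffices. If $\bl=\Lambda$, the wave of road $j$ is critical, and we apply Lemma \ref{l.end} to the conjugate of $W$. By Lemma \ref{l.cross}(ii), its hypotheses hold as follows.
\begin{itemize}
\item If $\li<\bl$, then $\vi>v$. The conjugate is $\lesssim1$ and the source is $\lesssim L^{-3}$ on the box. We take $\gamma=1/2$.
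\item If $\li=\bl$, the conjugate is $\lesssim L$ and the source is $\lesssim L^{-1}$. We take $\gamma=0$.
\end{itemize}
In both cases $V^i\lesssim e^{-Z}A/L$ is also small at the final point, and \eqref{e.tstar} is the time $T_{ij}$.

\smallskip\noindent{\bf Case four: $\Lambda<\li$.}
Let $\hl$ be the first resonance from $j$ to $i$ in $(\Lambda,\li]$, and let $\hl=\li$ if there is none. Put $\hat c=1/\phi_i(\hl,\alpha)$. If there is no resonance, then road $i$ is free at $\hl$, and \eqref{e.Vj} bounds $V^i$. If there is one, then \eqref{e.resbound} holds with the roads exchanged. Either way,
\[
V^i\lesssim\min\big\{1,\ \sqrt{t+1}\,e^{\hl(t-r\phi_i(\hl,\theta_i))}\big\}\qquad\text{near }\Gamma_j .
\]

Suppose that $\phi_j(\Lambda,0)<1/\hat c$. Choose $c'>\hat c$ with $\phi_j(\Lambda,0)<1/c'$. Since $\Lambda<\hl$, the last bound gives $V^i\lesssim e^{\la'(t-r/c')}$ in a small sector around $\Gamma_j$, for all $\la'$ near $\Lambda$. By Lemma \ref{l.cross}(i), road $j$ is free at $\Lambda$, and Case one applies.

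So assume that $\phi_j(\Lambda,0)\ge1/\hat c$. Let $\hat\gamma=0$ if $\hl$ is a resonance from $j$ to $i$, and $\hat\gamma=1/2$ otherwise. We claim that
\begin{equation}\label{e.inc}
V^i|_{\Gamma_j},\ G\lesssim\min\big\{1,(t+1)^{-\hat\gamma}e^{\hl(t-x/\hat c)}\big\},\qquad
\begin{cases}T(r,\theta)\le r/\hat c+(\hat\gamma/\hl)\log r&\text{if }\vt=0,\\ c(\theta)>\hat c&\text{if }\vt>0.\end{cases}
\end{equation}
Without a resonance, this follows from \eqref{e.Vj}, the definition of $T_i$, and \eqref{e.hidden}. With a resonance,
\[
\phi_j(\hl,2\alpha)=\phi_i(\hl,\alpha)\le\phi_j(\Lambda,0)\le\phi_j(\Lambda,2\alpha),
\]
and so $\la_j(2\alpha)<\hl\le\la_i(\alpha)$. Thus $\hl$ reaches the angle $\alpha$ from $\Gamma_i$, and its two velocities differ. This proves the first bound and the assertion for $\vt=0$. Let $\vt>0$, so that $\theta_i<\alpha$. If $\hl\le\la_i(\theta_i)$, then $\hl$ reaches $\theta_i$, and $\phi_i(\hl,\theta_i)<1/\hat c$. If $\hl>\la_i(\theta_i)$, then
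\[
1/c_i(\theta_i)<\phi_i(\la_i(\theta_i),\alpha)\le\phi_i(\hl,\alpha)=1/\hat c .
\]
This proves \eqref{e.inc}.

Now let $\la=\la_j(0)\le\Lambda<\hl$ and $\gamma=\hat\gamma\la/\hl<1/2$. Our assumption implies $c_j(0)\le\hat c$. If $c_j(0)<\hat c$, raise the first bound in \eqref{e.inc} to the power $\la/\hl$ and apply Lemma \ref{l.cross}(i) with $q=\la/\hat c<q_j(\la)$. This gives
\[
V\lesssim(t+1)^{-\gamma}e^{\la(t-x/\hat c)}\qquad\text{on }\Gamma_j,
\]
and we conclude as in Case two.

If $c_j(0)=\hat c$, then $\Lambda=\la$, so $\vt=0$. Conjugate $W$ by the critical wave of road $j$, for which $v=\hat c$. Let $\eta\le(\hl-\la)/v$ be small. The conjugate is $\lesssim e^Z\le1$ for $M\le0$. For $M\ge0$, its source is $\lesssim e^{-\eta M}$, so comparison with a multiple of $C_1-e^{-\eta M}$ shows that it is $\lesssim1$ there too. In the notation of Lemma \ref{l.end}, $1\le AL$, and \eqref{e.inc} gives $V^i,G\lesssim e^{-\hl m/v}$ on the road. Hence the source is $\lesssim Ae^{-\eta m}$, and the lemma applies. Since $\gamma/\la=\hat\gamma/\hl$, the time \eqref{e.tstar} is the one in \eqref{e.inc}. This completes the proof of (U). \qed

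\section{The lower bound}\label{s.lower}

We first bound the conjugate from below on a box of diffusive size. We then carry that bound along characteristics. By the strong maximum principle, $V$ and $U_j$ are positive away from the vertex at all large times.

\subsection{The first stage}

\begin{lemma}\label{l.start-}
The following bounds hold for some $\kappa>0$, for every $K$, and for large $t$.
\begin{enumerate}[(i)]
\item For a road wave with $\la>\la_j(0)$: $w\gtrsim t^{-1/2}$ if $|M|\le K\sqrt t$ and $y\le\kappa t$.
\item For a critical road wave: $w\gtrsim t^{-1}$ if $\sqrt t\le M\le2\sqrt t$ and $y\le\kappa\sqrt t$.
\item For a critical field wave with $\xi\in\Omega$: $w\gtrsim t^{-3/2}$ if $\sqrt t\le M\le2\sqrt t$ and $|y|\le\sqrt t$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $t\ge t_0$ we use, respectively,
\begin{align*}
\Phi&=h_0^-(\Sigma,M)-e^{p(y-2\kappa t)}&&\text{on }\{|M|\le t^{3/4},\ y\le3\kappa t\},\\
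\Phi&=h_1^-(\Sigma,M)-e^{p(y-2\kappa M)}&&\text{on }\{t^{1/4}\le M\le t^{3/4},\ y\le3\kappa M\},\\
\Phi&=h_1^-(t,M)_+\,h_0^-(t,y)_+&&\text{on }\{t^{1/4}\le M\le t^{3/4},\ |y|\le t^{3/4}\}.
\end{align*}
For small $\kappa$, the two exponentials have $\cL_\rf\ge0$. On the road they are smaller than any power of $t$. So Lemma \ref{l.profile} gives $\cL\Phi\le0$, and $\Phi\le0$ on the lateral boundary. By \eqref{e.Z}, $Z\gtrsim t^{1/4}$ in each region if $\kappa$ is small. Hence $e^{-Z}\Phi_\rf\le t^{-2}$. A small multiple of $\Phi$ lies below $w$ at time $t_0$, and we conclude by \eqref{e.damp}.
\end{proof}

\subsection{Transport along tubes}
Fix a wave and $K$, and let $L$ be large. A \emph{tube of width $L$} is a set
\[
t_0\le t\le t_1,\qquad0\le n\le L,\qquad|y|\le L,\qquad\text{where }n=M-m(t)\text{ and }t_1-t_0\le KL^2 .
\]
Here $m(t)$ is affine with slope at most $K/L$ in absolute value. For a road wave, $y\ge0$. For a field wave, $y$ is measured from a center that may also move at a constant speed of at most $K/L$. Thus a tube of duration $\asymp L^2$ can be steered by $O(L)$ away from a characteristic. Its \emph{edge} is the segment $n=y=0$. Unless we say otherwise, a tube meets $\partial\Omega$ only along the road of its wave, if there is one.

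\begin{lemma}\label{l.tube}
Suppose that $w\ge AL$ on the section $t=t_0$ of a tube, where $A>0$. The following bounds hold in the tube, with constants independent of $A$ and $L$.
\begin{enumerate}[(i)]
\item If $Z\ge\log A$ on the edge, then $w\gtrsim An$ for $C\le n\le L/2$ and $|y|\le\kappa n$.
\item Suppose instead that the wave is a field wave with $\la<2$ or a road wave with $\la<\la_j(0)$. Then $w\gtrsim AL$ wherever $L/4\le n\le L/2$, $y=0$, and $Z\ge\log(AL)+C$. A field tube may here leave $\Omega$ through a road toward which $\xi$ points. The bound then holds at the points of $\Omega$ at distance at least $C$ from that road.
\end{enumerate}
\end{lemma}

The proof is in Section \ref{s.tech}. For a critical wave, we use (i) in the following way:
\begin{equation}\label{e.final}
\text{if the edge ends at a point where }Z=\log A,\text{ then }V\gtrsim1\text{ within distance $C$ of that point.}
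\end{equation}
Since $Z$ is affine along the edge, it suffices to check $Z\ge\log A$ at its ends. If $A\asymp t_1^{-\gamma}$, then \eqref{e.final} gives (L) at the time $r/v+(\gamma/\la)\log r$.

\begin{lemma}\label{l.incident}
Consider the wave of road $j$ at a frequency $\la\in(\la_j(0),2)$, and fix $K$. For large $t$, we have $w_\rf\gtrsim t^{-1/2}$ at all points of $\overline\Omega$ where
\[
|M|\le K\sqrt t,\qquad Z\ge C-\tfrac12\log t,\qquad\operatorname{dist}(z,\Gamma_i)\ge C .
\]
\end{lemma}

\begin{proof}
If $y\le\kappa t$, this is Lemma \ref{l.start-}(i). Otherwise \eqref{e.Z} gives $t-y/(2p)\asymp t$. So the field characteristic through the point left $\Gamma_j$ at a time of order $t$. Let $t_0\asymp t$ be the time at which its height is $\kappa t_0/2$. Lemma \ref{l.start-}(i) gives $w_\rf\gtrsim t^{-1/2}$ within $O(\sqrt t)$ of the characteristic at time $t_0$. Now apply Lemma \ref{l.tube}(ii) to the field wave with the same $\xi$, which has the same $Z$ and $w_\rf$. The tube can approach $\Gamma_i$ only if $\beta_j(\la)>\alpha$, and then $\xi$ points toward $\Gamma_i$.
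\end{proof}

\subsection{Proof of (L) when $T=T_j$}
Let $t_*=T_j(r,\theta_j)$, up to a bounded adjustment, and let $L=\sqrt{t_*}$.

If $\theta_j=0$, use Lemma \ref{l.start-}(ii) at time $t_*/2$, followed by \eqref{e.final} with $A\asymp t_*^{-3/2}$.

If $0<\theta_j<\beta_j(2)$, take $\la=\la_j(\theta_j)$. By \eqref{e.M}, at $(t_*,re_\theta)$ we have $M=O(\log r)$ and $Z=-\frac12\log t_*+O(1)$. Lemma \ref{l.incident} applies at a point within a bounded distance, and gives $V\gtrsim1$.

In the two remaining cases $c(\theta)=2$, so $0<\theta<\alpha$. If $\theta_j>\beta_j(2)$, use Lemma \ref{l.start-}(iii) at time $t_*/2$, followed by \eqref{e.final} with $A\asymp t_*^{-2}$.

Finally, let $\theta_j=\beta_j(2)$. Take the wave of road $j$ at frequency $2$, for which $\xi=e_\theta$. At time $L$, Lemma \ref{l.start-}(i) gives $w_\rf\gtrsim L^{-1/2}$ on
\[
E=\{|M|\le\sqrt L,\ |y-\kappa L/2|\le\delta L\}.
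\]
This set has area $\asymp L^{3/2}$, so it carries mass $\gtrsim L$. For small $\delta$, it lies in a disc of radius $\asymp L$ whose double is contained in $\Omega\cap\{Z\gtrsim L\}$. The doubled disc keeps this property when it moves with velocity $2\xi$, because $\la=2$ and $\xi\in\Omega$.

In the moving frame, $\cL_\rf$ is the heat operator. By scaling, the Dirichlet heat kernel of the doubled disc at times $\asymp L^2$ is $\gtrsim L^{-2}$ between points of the original disc. With \eqref{e.damp}, we obtain $w_\rf\gtrsim L^{-1}$ at time $t_*/2$ on a disc of radius $\asymp L$, within $O(L)$ of $t_*\xi$. Now \eqref{e.final} applies to the critical field wave with $A\asymp t_*^{-1}$.

\subsection{Resonant amplification}
Let $\bl\in[\la_i(\alpha),2)$ be a resonance from $i$ to $j$. From now on, $Z$, $M$, and $w$ refer to the wave of road $j$ at frequency $\bl$. We write $Z_i$ and $M_i$ for the corresponding quantities of road $i$. In the coordinates of road $j$, we have $Z_i=Z-2py$.

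The incident wave has size $t^{-1/2}$, but it feeds road $j$ coherently for a time of order $\sqrt t$. The next lemma makes this precise, and it is the reason that the logarithm disappears.

\begin{lemma}\label{l.jordan}
Let $s$ be large, and let $(s,x_0)$ be a point of the road $\Gamma_j$ with $|x_0-\vi s|\le K\sqrt s$ and $Z\ge\sqrt s/K$. Let $M_0$ be the value of $M$ there. For some $L\asymp\sqrt s$,
\[
w\gtrsim1\qquad\text{on }\{t=s,\ |M-M_0|\le L/2,\ y\le L\}.
\]
If $\bl=\la_i(\alpha)=\la_j(0)$, then $w\gtrsim\sqrt s$ on this set.
\end{lemma}

\begin{proof}
Let $L=\delta\sqrt s$. Put $\tau=L$ for the first claim and $\tau=\delta L^2$ for the second. Consider
\[
Q=\{s-\tau\le t\le s,\ |M-M_0|\le L,\ y\le L\}.
\]
For small $\delta$, we have $M_i=O(\sqrt s)$ and $Z_i\gtrsim\sqrt s$ in $Q$. For the second claim, this uses $v=\vi=\bl/q$. Lemma \ref{l.incident} for road $i$ now gives
\begin{equation}\label{e.feed}
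w_\rf\gtrsim s^{-1/2}e^{2py}\qquad\text{in }Q\cap\{y\ge C\}.
\end{equation}
Let $N$ be the affine pair $(t-s+\tau-y/p,\ t-s+\tau-2/\mu')$, for which $\cL_\rf N=\cL_\rr N=-1$. Define
\[
\Phi=e^{2py}-e^{2pC}+c_0\Big(N-\frac{2\tau}{L^2}(M-M_0)^2\Big).
\]
We have $\cL e^{2py}=(0,0,-2p)$ and $\cL(M-M_0)^2=-2\ba$. Since $\tau/L^2$ is small, $\cL\Phi\le0$ for small $c_0$.

On the initial section and on $|M-M_0|=L$, we have $\Phi\le(e^{2py}-e^{2pC},0)$. On $y=L$, we have $\Phi_\rf\le2e^{2pL}$. So \eqref{e.feed} gives $s^{-1/2}\Phi\lesssim w$ on the parabolic boundary of $Q$. Also $e^{-Z}\Phi_\rf\lesssim\tau e^{-Z_i}\le s^{-2}$ in $Q$. By \eqref{e.damp}, $w\gtrsim s^{-1/2}\Phi$ in $Q$. Finally, $\Phi\gtrsim\tau$ on the stated set.
\end{proof}

\subsection{Proof of (L) when $T=T_{ij}$}
Let $\vt=\theta_j$, let $\bl$ be the resonance that reaches $\vt$, and let $P=(t_*,re_\theta)$ with $t_*=T_{ij}+O(1)$. If $\theta_i=0$, we move $P$ a bounded distance into $\Omega$, as Lemma \ref{l.tube}(ii) requires. The case $\vt>0$ and $\bl=\la_i(\alpha+\vt)$ does not occur, because then $T_{ij}/r=1/c_i(\alpha+\vt)>1/c_i(\theta_i)$. Four cases remain. In the first three, $\vi>v$ by Lemma \ref{l.res}.

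When $\vi>v$, we attach a \emph{backward path} to any point $(t,x,y)$. It follows the field characteristic back to $\Gamma_j$, which it meets at time $s_2$. It then follows the road characteristic until it meets the line $x=\vi s$ at time $s_1$. These times are
\[
s_2=t-\frac y{2p},\qquad s_1=\frac M{\vi-v}.
\]

\smallskip\noindent{\bf Case one: $\la_i(\alpha+\vt)<\bl<\la_j(\vt)$.}
Choose $t_*$ so that $Z(P)$ is a large constant. By \eqref{e.M} and $\bl<\la_j(\vt)$, we have $s_1\asymp t_*$.

Next, the point where the path leaves the road and the mirror image of $P$ in $\Gamma_j$ lie on the same field characteristic of the wave of road $i$. The mirror image is at the angle $\alpha+\vt$ from $\Gamma_i$. By \eqref{e.M} and $\bl>\la_i(\alpha+\vt)$, we have $-M_i\asymp t_*$ at both points. On $\Gamma_j$, $M_i$ is a positive multiple of $x-\vi t$, which equals $(\vi-v)(s_1-s_2)$ at the point of departure. Hence $s_2-s_1\asymp t_*$.

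At time $s_1$ we have $Z=(q\vi-\bl)s_1\asymp t_*$, since $\bl>\la_i(\alpha)$. Lemma \ref{l.jordan} gives $w\gtrsim1$ on the initial section of a road tube of width $L\asymp\sqrt{t_*}$. We place the tube so that the path has $n=3L/8$.

If $\vt=0$, Lemma \ref{l.tube}(ii) gives $w(P)\gtrsim1$. If $\vt>0$, then $Z\asymp t_*$ at time $s_2$ as well, because $Z$ decreases at the rate $2-\bl$ in the field. We apply Lemma \ref{l.tube}(i) until the path has risen to the height $\kappa L/8$. This gives $w\gtrsim1$ on a disc of radius $\asymp L$ around the path. A field tube and Lemma \ref{l.tube}(ii) carry this bound to $P$. In both situations, $V(P)\gtrsim1$.

\smallskip\noindent{\bf Case two: $\vt=0$ and $\la_i(\alpha)=\bl<\la_j(0)$.}
Here $q\vi=\bl>qv$. Again let $Z(P)$ be a large constant. Follow the road characteristic back from $P$ for the time $\sqrt{t_*}$. At the resulting point, both $Z$ and $x-\vi t$ are $\asymp\sqrt{t_*}$. Lemmas \ref{l.jordan} and \ref{l.tube}(ii) give $V(P)\gtrsim1$.

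\smallskip\noindent{\bf Case three: $\la_i(\alpha+\vt)<\bl=\la_j(\vt)$.}
Now $M(P)=O(\log t_*)$, and $qv\ge\bl$. Let $v_0=(v+\vi)/2$, and consider the points $(s,x,y)$ with $(x,y)/s$ in a small fixed neighborhood of $(v_0,0)$ in $\overline\Omega$. Their backward paths satisfy $s_1\asymp s$ and $s_2-s_1\asymp s$, and $Z\asymp s$ along them. The argument of Case one gives $w\gtrsim1$ at all these points, uniformly for large $s$. For points below the height $\kappa L/8$, the road tube and Lemma \ref{l.tube}(i) suffice.

Take $s=\sqrt{t_*}$. We obtain $w\gtrsim1$ on the initial section of a road tube of width $L\asymp\sqrt{t_*}$, on which $M\asymp L$ and $Z\asymp L$. Such a tube can be steered to join the backward path of $P$.

If $\vt>0$, then $\bl>\la_j(0)$. By \eqref{e.Z}, we have $s_2\asymp t_*$, and $Z\asymp t_*$ at time $s_2$. We finish as in Case one. If $\vt=0$, the wave is critical, and \eqref{e.final} with $A\asymp t_*^{-1/2}$ gives $\bar\gamma=1/2$.

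\smallskip\noindent{\bf Case four: $\vt=0$ and $\la_i(\alpha)=\bl=\la_j(0)$.}
Apply the second part of Lemma \ref{l.jordan} with $s=t_*/2$ and $x_0=vs+\sqrt s$. Then \eqref{e.final} with $A\asymp1$ gives $\bar\gamma=0$.

This completes the proof of (L), and so of Theorem \ref{t.main}. \qed

\section{Proofs of technical lemmas}\label{s.tech}

\subsection{The corrected heat kernels: Lemma \ref{l.profile}}

\begin{proof}
Let $h_0=s^{-1/2}e^{-m^2/4s}$ and $h_1=ms^{-3/2}e^{-m^2/4s}$, and define
\[
h_l^\pm=h_l\pm\big(g-Bs^{-1/8}h_l\big).
\]
With $u=m/\sqrt s$, a computation gives
\[
(\partial_s-\partial_m^2)\big(g-Bs^{-1/8}h_l\big)=\frac gs\Big(-\gamma-\frac18+\frac{2u^2}{1+u^2}+\frac{4-20u^2}{(1+u^2)^2}\Big)+\frac B8s^{-9/8}h_l .
\]
Since $\gamma\le1$, the bracket is bounded below by a positive constant for $|u|$ small and for $|u|$ large. On the remaining compact range of $u$, with $u>0$ if $l=1$, we have $s^\gamma h_l\gtrsim1$. There the last term dominates once $B$ is large. For $l=1$ and $-Ks^{1/4}\le m\le0$, the last term is $O(s^{-1/4}g/s)$ and is harmless.

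By homogeneity, the derivatives in the error term of \eqref{e.chain} are $O(s^{-\gamma-3/2}(1+u^2)^{-2})$. This proves (i). The other assertions follow by comparing the sizes of $h_l$ and $g$. In particular, $|h_1|\lesssim s^{-1/8}g$ when $|m|\le Ks^{1/4}$.
\end{proof}

\subsection{Transport: Lemma \ref{l.tube}}

\begin{proof}
Let
\[
\chi(u)=e^{Bu(1-u)}-1,\qquad\Psi(s,n)=Le^{-B'(s-t_0)/L^2}\chi(n/L).
\]
Since $\cL n=O(1/L)$, the chain rule gives
\[
\cL\Psi(S,n)=\frac1Le^{-B'(S-t_0)/L^2}\big(-B'\chi\,\cL S+O(|\chi'|)-\ba\chi''\big)+O(L^{-2}).
\]
At $u=0$ and $u=1$, we have $\chi=0$, $|\chi'|=B$, and $\chi''=B^2-2B$. Choose $B$ large to make the bracket negative near these two points, and then $B'$ large to make it negative in between. Thus $\cL\Psi\le0$ in the tube. Also $\Psi\lesssim1+n$, and $\Psi\gtrsim n$ for $0\le n\le L/2$.

For a road wave, define
\[
\Phi=\delta A\big(\Psi(S,n)+e^{-\eta n}-C_0-\delta'e^{p(y-2\kappa n)}\big).
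\]
Take $\kappa$ small, and then $\eta\le\min\{2p\kappa,q/3\}$ small. By \eqref{e.chain}, $-\cL e^{-\eta n}\gtrsim e^{-\eta n}$. The last exponential has $\cL_\rf\ge0$. Its other two entries are $O(e^{-2p\kappa n})$ and are absorbed when $\delta'$ is small. Hence
\[
-\cL\Phi\gtrsim\delta Ae^{-\eta n}.
\]
For $C_0$ large, $\Phi\le0$ on the lateral boundary. For $\delta$ small, $\Phi\le w$ on the initial section. Moreover, $\Phi\gtrsim\delta An$ for $C\le n\le L/2$ and $y\le\kappa n$.

For a field wave, omit the last term and multiply by $L^{-1}\Psi(t,(y+L)/2)$ instead. After increasing $B$ and $B'$, this factor is a bounded, nonnegative subsolution in the transverse variable. It vanishes at $|y|=L$ and is $\gtrsim1$ for $|y|\le L/2$. The same properties hold, with the margin multiplied by this factor.

(i) For a road wave, $y\le3\kappa n+C$ wherever $\Phi_\rf>0$. So, for either wave, $Z\ge\log A+qn/2-C$ on that set, if $\kappa$ is small. Therefore
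\[
e^{-Z}\Phi_\rf^2\lesssim\delta^2A(1+n)^2e^{-qn/2},
\]
with the square of the transverse factor in the field case. For small $\delta$ this is absorbed by the margin, and $\Phi$ is a subsolution of the nonlinear system.

(ii) Put $H=AL$ and $Z'=Z-\log H$, so that $\Phi\lesssim\delta H$. We subtract $He^{-\eta'Z'}$ from $\Phi$, with $\eta'>0$ small. Since $\la<2$,
\[
\cL_\rf e^{-\eta'Z'}=\eta'(2-\la-\eta'k^2)e^{-\eta'Z'}\gtrsim e^{-\eta'Z'}.
\]
Where the difference is positive, we have $Z'>0$, and the nonlinear term is $\lesssim\delta^2He^{-Z'}$. It is absorbed when $\delta$ is small. This proves (ii) for a field tube inside $\Omega$.

If a field tube crosses a road, let $y'$ be the distance to that road, and subtract $He^{-\eta'y'}$ as well. Since $\xi\cdot\nabla y'<0$, this term has $\cL_\rf\ge0$ for small $\eta'$. It makes the subsolution negative on the road.

For a road wave, the term $He^{-\eta'Z'}$ creates errors $O(He^{-\eta'Z'})$ in $\cL_\rr$ and $\cL_\rb$. Since $qv<\la$, \eqref{e.fred} provides an affine pair $N$ with $\cL N<0$ and $N_\rf=Z'$ on $y=0$. For small $\eta'$, we have $\cL e^{-\eta'N}\gtrsim e^{-\eta'N}$. Subtracting a large multiple of $He^{-\eta'N}$ absorbs these errors.

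In each case, the subtracted terms are at most $\Phi/2$ at the stated points, once $C$ is large.
\end{proof}

\subsection{Persistence: Lemma \ref{l.persist}}

\begin{proof}
We use the following known fact. Every bounded, nonnegative, nontrivial solution of the problem in the whole plane \cite{AW}, or in a half-plane with one road \cite{BRR13}, converges to $1$ locally uniformly as $t\to\infty$.

By Lemma \ref{l.crude}, whose proof does not use the present lemma, $t\ge1$ if $|z|$ is large. By parabolic estimates, translates of the solution to points tending to infinity converge, along a subsequence, to a solution of one of these two problems. Compactness and the strong maximum principle therefore give $\eps'=\eps'(\eps)>0$ such that $V(t+1,\cdot)\ge\eps'$ on a disc of radius $3$. This disc lies in $\Omega$, at a bounded distance from $z$.

The principal Dirichlet eigenvalue of the disc is less than $1$. So a fixed small multiple $\underline V$ of its eigenfunction is a stationary subsolution, and $V\ge\underline V$ at all times after $t+1$.

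By the quoted fact, there is a time $s$ at which the solutions of the limiting problems that start from $(\underline V,0)$ exceed $1-\eps/2$ on $B_R(z)$. If the lemma failed, there would be $z_n\to\infty$ and times $t_n'\ge t_n+s+1$ at which the conclusion is false. Translate by $(t_n'-s,z_n)$ and pass to the limit. We obtain a solution of a limiting problem that lies above $\underline V$ at time $0$, and that is at most $1-\eps$ somewhere in $\overline{B_R}$ at time $s$. This contradicts the comparison principle.
\end{proof}

\end{document}
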